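\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\C{\mathbb{C}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fu{\mathfrak{u}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
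\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Fulton's conjecture for the cup product]{Fulton's conjecture for the cup product and for Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Belkale--Kumar--Ressayre generalization of Fulton's conjecture from the deformed product to the ordinary cup product, and from reductive groups to all symmetrizable Kac--Moody groups. For semisimple groups we also give a form of the statement whose converse holds in every type.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The context}
Fulton conjectured that a Littlewood--Richardson coefficient of $\GL(r)$ which equals one remains equal to one when its three weights are multiplied by a positive integer. This was proved by Knutson--Tao--Woodward \cite{KTW}, and geometrically by Belkale \cite{B}. The literal statement fails for other groups. Belkale--Kumar--Ressayre \cite{BKR} obtained a version for all reductive groups by placing the hypothesis in Schubert calculus.

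We recall it in notation suited to our purpose. Let $G$ be a symmetrizable Kac--Moody group over $\C$; the groups of finite type are the semisimple ones. Let $P$ be a standard parabolic subgroup with Levi subgroup $L$, and let $\{\epsilon^w\}_{w\in W^P}$ be the Schubert basis of $H^*(G/P,\mathbb Z)$, with $\epsilon^w$ of degree $2\ell(w)$. The weight
$$\psi_w=w^{-1}\rho-\rho$$
is dominant for $L$. We write $V_L(\lambda)$ for the irreducible $L$-module of highest weight $\lambda$.

Given $u_1,\dots,u_s,w\in W^P$, let $c$ be the coefficient of $\epsilon^w$ in the cup product $\epsilon^{u_1}\cdots\epsilon^{u_s}$. The tuple is {\em Levi-movable} if $c\neq0$ and $\psi_w-\sum_i\psi_{u_i}$ lies in the root lattice of $L$. The coefficient of $\epsilon^w$ in the deformed product $\epsilon^{u_1}\odot_0\dots\odot_0\epsilon^{u_s}$ is $c$ for Levi-movable tuples and $0$ for the others (see \cite{BK}, and \cite[\S7]{BwK} for Kac--Moody groups). In finite type, let $w^o$ be the longest element of $W^P$, so that $\epsilon^{w^o}$ is the class of a point.

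\begin{theorem}[{\cite[Theorems 1.4 and 8.2]{BKR}}]\label{old}
Let $G$ be of finite type. If $\epsilon^{u_1}\odot_0\dots\odot_0\epsilon^{u_s}=\epsilon^{w^o}$, then for all $n\geq1$,
$$\dim\Hom_L\bigl(V_L(n\psi_{w^o}),\,V_L(n\psi_{u_1})\otimes\dots\otimes V_L(n\psi_{u_s})\bigr)=1.$$
\end{theorem}

(Remark \ref{last}(1) compares our notation with theirs.) This theorem has three limitations. The group is finite dimensional. The conclusion fails if $\odot_0$ is replaced by the cup product. Finally, the converse is false. The last two points are shown in \cite[Example 8.3]{BKR}. We address all three.

\subsection{Generalization to the cup product and to Kac--Moody groups}
For the cup product one has to use representations of $P$ in place of representations of $L$. Consider the $P$-module $T=\fg/\fp$. For $w\in W^P$, let $T_w\subset T$ be the sum of the root spaces $\fg_{-\beta}$ with $\beta>0$ and $w\beta<0$, and let $T^w$ be the sum of the remaining weight spaces. Choose a generator $\tau_w$ of the line $\wedge^{\ell(w)}T_w$. Let $\nu_w$ be the linear form on $\wedge^{\ell(w)}T$ which factors through $\wedge^{\ell(w)}(T/T^w)$ and takes the value $1$ on $\tau_w$.

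\begin{definition}\label{modules}
Let $E_n(w)$ be the $P$-submodule of $(\wedge^{\ell(w)}T)^{\otimes n}$ generated by $\tau_w^{\otimes n}$. Let $Q_n(w)$ be the quotient of $(\wedge^{\ell(w)}T)^{\otimes n}$ by the largest $P$-submodule on which $\nu_w^{\otimes n}$ vanishes. Set
$$\cH_n=\Hom_P\bigl(E_n(w),\,Q_n(u_1)\otimes\dots\otimes Q_n(u_s)\bigr).$$
\end{definition}

The module $V_L(n\psi_w)$ is a quotient of $E_n(w)$ and a submodule of $Q_n(w)$. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be any symmetrizable Kac--Moody group and $P$ any standard parabolic subgroup. If $\epsilon^w$ has coefficient one in the cup product $\epsilon^{u_1}\cdots\epsilon^{u_s}$, then $\dim\cH_n=1$ for all $n\geq1$.
\end{theorem}

For Levi-movable tuples, $\cH_n$ reduces to a multiplicity space for $L$ (Proposition \ref{levi}). We obtain the following extension of Theorem \ref{old}.

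\begin{corollary}\label{km}
Let $G$ and $P$ be as in Theorem \ref{main}. If $\epsilon^w$ has coefficient one in $\epsilon^{u_1}\odot_0\dots\odot_0\epsilon^{u_s}$, then for all $n\geq1$ the module $V_L(n\psi_w)$ occurs exactly once in $V_L(n\psi_{u_1})\otimes\dots\otimes V_L(n\psi_{u_s})$.
\end{corollary}

Here $L$ may be of any symmetrizable type. In particular it may be of type $G_2$, $F_4$ or $E_8$, none of which is the type of a proper Levi subgroup of a finite dimensional simple group. The value one is special: when the coefficient is two, $\dim\cH_2$ can be arbitrarily large, even for Levi-movable triples in finite type (Example \ref{ex}(2)).

\subsection{A converse}
Now let $G$ be of finite type and take $w=w^o$. By Poincar\'e duality, every structure constant is of this form. The space $\cH_n$ sits in the invariants of a natural $G$-module, and this module determines whether $c=1$.

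For $u\in W^P$, let $S^u$ be the smooth locus of the $P$-stable Schubert variety $\overline{Pu^{-1}B^-}/B^-$ in $G/B^-$, and let $N^u$ be its normal bundle. Define a $P$-module and a $G$-module by
\begin{align*}
A_n(u)&=H^0\bigl(S^u,(\det N^u)^{\otimes n}\bigr),\\
\cR_n&=\Ind_P^G\bigl((\det T)^{-n}\otimes A_n(u_1)\otimes\dots\otimes A_n(u_s)\bigr).
\end{align*}
By Ramanathan's formula for the canonical sheaf \cite{Ra}, the vector space $A_n(u)$ consists of the sections, over this Schubert variety, of the ample line bundle of weight $n\rho$ which vanish to order at least $n$ along each boundary divisor.

\begin{theorem}\label{converse}
Let $G$ be semisimple and suppose that $\epsilon^{u_1}\cdots\epsilon^{u_s}=c\,\epsilon^{w^o}$ with $c\geq1$. For all $n\geq 1$ we have $\dim\cR_n\geq c$ and $\cH_n\subseteq\cR_n^G$, and the inclusion is an equality for Levi-movable tuples. The following are equivalent:
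\begin{enumerate}
\item[(a)] $c=1$;
\item[(b)] $\cR_n$ is the trivial one dimensional module for all $n\geq1$;
\item[(c)] $\dim\cR_n=1$ for some $n\geq1$;
\item[(d)] $\Hom_G(\fg,\cR_n)=0$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

Thus dimension one at $n=1$ forces dimension one for every $n$, as in Fulton's original statement. Moreover, whenever the converse of Theorem \ref{old} fails, the adjoint representation detects that $c>1$.

We now describe the proofs and their relation to earlier work. The principle behind Theorem \ref{main} is that of \cite{BKR}: an invariant, divided by a power of the determinant $\theta$ of \cite{BK}, is a function with no poles in codimension one, and hence a constant. In \cite{BKR} the poles are controlled by a study of the codimension one cells of Schubert varieties, which uses Levi-movability. We argue differently. When $c=1$, the intersection point is a rational function of the flags, and we show that the quotient above is a polynomial in the {\em first derivatives} of this function. It is therefore regular wherever the function is. No information on the boundary or the singularities of Schubert varieties is needed, and the argument takes place on a finite dimensional affine space even when $G$ is infinite dimensional.

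Kiers \cite[\S3]{Ki} extended Theorem \ref{old} in another direction, to embeddings of reductive groups, using the deformed pullback. For Kac--Moody groups, Ressayre \cite{R} and Kumar--Ressayre \cite{KR} used structure constants equal to one to obtain reduction formulas and faces of the tensor cone. Our Section 3 follows \cite[\S4]{R}.

Once $\cR_n$ is interpreted geometrically, the implication (a)$\Rightarrow$(b) of Theorem \ref{converse} is \cite[Corollary 5.4]{BKR}. Together with the inclusion $\cH_n\subseteq\cR_n^G$, it gives a second proof of Theorem \ref{main} for $w=w^o$. The bound $\dim\cR_n\geq c$ is a variant of the global generation of the bundle attached to a branched cover, proved by Kim--Manivel \cite{KM} for flag varieties of types $A$ and $C$; see also the recent preprint \cite{D} for other types. We give a direct proof, since our covers need not be smooth or finite. Criterion (d) comes from Beilinson--Bernstein localization.

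\section{Notation}

Our reference for Kac--Moody groups is \cite[Chapters VI and VII]{K}. Write $\fg=\fn^-\oplus\fh\oplus\fn$ and $\fb^-=\fn^-\oplus\fh$. Let $e_\alpha,f_\alpha$ be the Chevalley generators, and let $\rho$ be an integral weight with value $1$ on every simple coroot. Let $\hat\fn$ be the product of the positive root spaces and $\hat\fg=\fb^-\oplus\hat\fn$. For $\xi\in\hat\fg$, we denote its component in $\hat\fn$ by $\xi_+$.

The group $G$ is completed along the positive roots. It acts on $\hat\fg$ and on the integrable highest weight modules $V(\lambda)$. We have $B=HU$ and $B^-=HU^-$, where $H$ is the maximal torus, $U$ is pro-unipotent with Lie algebra $\hat\fn$, and $U^-$ is generated by the negative real root subgroups. Let $\hat\fn_{>N}$ be the product of the root spaces of height greater than $N$, and let $U_N$ be the quotient of $U$ with Lie algebra $\hat\fn/\hat\fn_{>N}$. It is a finite dimensional unipotent group.

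Write $\fp=\fl\oplus\fu$ for the Levi decomposition and $\hat\fp$ for the completion of $\fp$, so that $T=\fg/\fp=\hat\fg/\hat\fp$. The group $P$ is generated by $B$ and the minimal parabolic subgroups that it contains. Each of these groups acts on any vector of $T$ or of $V(\lambda)$ through a finite dimensional representation of a connected algebraic quotient. Hence $P$ may be replaced by $\fp$ in Definition \ref{modules}.

Let $W^P$ be the set of minimal representatives of $W/W_P$, and let $\dot w\in G$ be a lift of $w\in W^P$. In $X=G/P$ we have the cells $C_w=BwP/P$ and $C^w=B^-wP/P$, with closures $X_w$ and $X^w$. The variety $X_w$ is projective of dimension $\ell(w)$, and $U$ acts on it through some $U_N$. The basis $\{\epsilon^w\}$ is dual to the basis $\{[X_w]\}$ of homology.

For $x=gP$, put $\cT_x=\hat\fg/\Ad(g)\hat\fp$, and write $\xi x$ for the class of $\xi\in\hat\fg$. Then $\Ad(g^{-1})$ induces an isomorphism $g^{-1}:\cT_x\to T$. Fix a dominant weight $\lambda$ with stabilizer $W_P$. It embeds $X$ in $\mathbb P(V(\lambda))$, and the infinitesimal action embeds $\cT_x$ in the tangent space of $\mathbb P(V(\lambda))$ at $x$. Tangent vectors are always compared there. For instance, the tangent space of $C_w$ at $x$ is $\hat\fn x$. Note that $T_w$ and $T^w$ are the images in $T$ of $\Ad(\dot w^{-1})\hat\fn$ and $\Ad(\dot w^{-1})\fb^-$, and that $\tau_w$ has weight $\psi_w$.

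From now on we fix $u_1,\dots,u_s,w\in W^P$ with $c\neq0$. We put $\ell_i=\ell(u_i)$ and $\ell=\ell(w)=\sum_i\ell_i$, and we fix $N$ such that $U$ acts on $X_w$ through $U_N$.

\section{Intersecting translates of opposite Schubert varieties}

The next two lemmas are known; see \cite[\S4]{R}, where $s=2$. We include proofs in the form that we need.

\begin{lemma}\label{cells}
Let $u,v\in W^P$. If $C_v\cap C^u$ is nonempty, then it is smooth of pure codimension $\ell(u)$ in $C_v$, and its tangent space at $x$ is $\hat\fn x\cap\fb^-x$.
\end{lemma}

\begin{proof}
The group $U(u)=U\cap\dot uU^-\dot u^{-1}$ has dimension $\ell(u)$, and the action map $U(u)\times C^u\to X$ is an open embedding (cf.\ \cite[Lemma 7.3.10]{K}). Since $C_v$ is $U(u)$-stable, $U(u)\times(C_v\cap C^u)$ is open in $C_v$. This gives the first assertion.

Let $V^u\subset V(\lambda)$ be the $B^-$-module generated by the extremal vector $v_{u\lambda}$, so that $C^u\subset\mathbb P(V^u)$. We claim that a vector of $\cT_x$ tangent to $\mathbb P(V^u)$ lies in $\fb^-x$. Translating by $U^-$, it suffices to check this at $x=\dot uP$. There $\cT_x=\fb^-x\oplus(\operatorname{Lie}U(u))x$. The root vectors of $U(u)$ send $v_{u\lambda}$ to nonzero vectors of distinct weights, none of which is a weight of $V^u$. This proves the claim.

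So the tangent space of $C_v\cap C^u$ lies in $\hat\fn x\cap\fb^-x$. The latter has codimension $\ell(u)$ in $\hat\fn x$, because $\hat\fn x+\fb^-x=\cT_x$. Hence the two spaces are equal.
\end{proof}

A pair $(b,x)\in U^s\times C_w$ is called {\em transverse} if $x\in b_iC^{u_i}$ for all $i$ and the map
\begin{equation}\label{transv}
\hat\fn x\longrightarrow\bigoplus_{i=1}^s\cT_x/(\Ad(b_i)\fb^-)x
\end{equation}
is bijective. By Lemma \ref{cells}, this means that the subvarieties $b_i(C_w\cap C^{u_i})$ of $C_w$ meet transversally at $x$. So the condition depends only on $x$ and the image of $b$ in $U_N^s$.

\begin{lemma}\label{count}
For general $b\in U_N^s$, the set $X_w\cap\bigcap_ib_iX^{u_i}$ has exactly $c$ points, and $(b,x)$ is transverse for each of its points $x$.
\end{lemma}

\begin{proof}
Apply Kleiman's transversality theorem in each of the homogeneous $U_N$-varieties $C_v\subset X_w$, to the finitely many strata $C_v\cap C^{u'}$. By Lemma \ref{cells} and the equality $\ell=\sum\ell_i$, a general intersection meets only the strata with $v=w$ and $u_i'=u_i$, and it is finite and transverse.

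The open set $X_w\setminus X^u$ is homotopy equivalent to the union of the $X_v\subset X_w$ with $v\not\geq u$, on which $\epsilon^u$ vanishes. So $\epsilon^u$ lifts to a class on $X_w$ with supports in $X_w\cap X^u$. On the open set $U(u)\times(X_w\cap C^u)$ this lift is the Thom class, since $\langle\epsilon^u,[X_u]\rangle=1$. The connected group $U_N$ acts trivially on cohomology. Thus $c=\langle\epsilon^{u_1}\cdots\epsilon^{u_s},[X_w]\rangle$ is a sum of local contributions, each equal to $1$, over the points of the intersection.
\end{proof}

\begin{corollary}\label{graph}
If $c=1$, the transverse pairs in $U_N^s\times C_w$ form the graph of a morphism $\mathbf x$ from a dense open subset of $U_N^s$ to $C_w$.
\end{corollary}

\begin{proof}
The morphism $U_N^s\times C_w\to C_w^s$, $(b,x)\mapsto(b_i^{-1}x)_i$, is smooth. So the inverse image of $\prod_i(C_w\cap C^{u_i})$ is smooth of pure dimension $\dim U_N^s$. The transverse pairs are its points at which the projection to $U_N^s$ is \'etale. Every component of this \'etale locus dominates $U_N^s$. By Lemma \ref{count}, the locus is therefore irreducible and maps birationally to $U_N^s$. By Zariski's main theorem, the map is an open embedding.
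\end{proof}

\section{The key regularity result}

Fix $n\geq1$ and $\phi\in\cH_n$. For $p=(p_0,\dots,p_s)\in P^{s+1}$, define
\begin{align*}
\theta(p)&=\langle p_1\nu_{u_1}\wedge\dots\wedge p_s\nu_{u_s},\;p_0\tau_w\rangle,\\
\sigma_\phi(p)&=\bigl\langle(p_1\nu_{u_1})^{\otimes n}\otimes\dots\otimes(p_s\nu_{u_s})^{\otimes n},\;\phi((p_0\tau_w)^{\otimes n})\bigr\rangle.
\end{align*}
The second formula makes sense because $Q_n(u)$ is the quotient by the common kernel of the forms $(q\nu_u)^{\otimes n}$, $q\in P$.

Put $S_0=p_0T_w$ and $S_i=p_iT^{u_i}$ for $i\geq1$. Then $\theta(p)\neq0$ if and only if $S_0\to\bigoplus_{i\geq1}T/S_i$ is bijective. These subspaces determine $p_0\tau_w$ and $p_i\nu_{u_i}$ up to scalars. Hence the ratio $\sigma_\phi(p)/\theta(p)^n$ depends only on $(S_0,\dots,S_s)$. It is invariant under the diagonal action of $P$.

Assume $\theta(p)\neq0$. For $1\leq i\leq s$, let $\pi_i$ be the composite
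$$T\to T/S_i\hookrightarrow\bigoplus_{j\geq1}T/S_j\simeq S_0\subset T.$$
Thus $\pi_i(t)$ is the unique vector of $S_0$ which is congruent to $t$ modulo $S_i$ and lies in $S_j$ for all other $j\geq1$. Define
$$\Pi:\bigotimes_{i=1}^s\wedge^{\ell_i}T\to\wedge^\ell T,\qquad t_1\otimes\dots\otimes t_s\mapsto(\wedge^{\ell_1}\pi_1)t_1\wedge\dots\wedge(\wedge^{\ell_s}\pi_s)t_s.$$

\begin{lemma}\label{rankone}
We have $\Pi(t_1\otimes\dots\otimes t_s)=\theta(p)^{-1}\prod_i\langle p_i\nu_{u_i},t_i\rangle\;p_0\tau_w$.
\end{lemma}

\begin{proof}
Both sides lie in the line $\wedge^\ell S_0$, so it suffices to pair them with $p_1\nu_{u_1}\wedge\dots\wedge p_s\nu_{u_s}$. Since $\pi_i(T)\subset S_j$ for $j\neq i$, the left side gives $\prod_i\langle p_i\nu_{u_i},(\wedge^{\ell_i}\pi_i)t_i\rangle$. This equals $\prod_i\langle p_i\nu_{u_i},t_i\rangle$, because $\pi_i$ is the identity modulo $S_i$.
\end{proof}

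Now let $(b,x)$ be a transverse pair, and choose $g\in G$ with $x=gP$. We can write
\begin{equation}\label{decomp}
g=b_0\dot wp_0^{-1}=b_ib_i^-\dot u_ip_i^{-1}\qquad(1\leq i\leq s)
\end{equation}
with $b_0\in U$, $b_i^-\in B^-$ and $p\in P^{s+1}$. Then
$$S_0=g^{-1}(\hat\fn x),\qquad S_i=g^{-1}\bigl((\Ad(b_i)\fb^-)x\bigr).$$
In particular $\theta(p)\neq0$ by \eqref{transv}. Changing $g$ moves all these subspaces by one element of $P$. So
$$F_\phi(b,x):=\sigma_\phi(p)/\theta(p)^n$$
is well defined. For $h\in H$, the pair $(hbh^{-1},hx)$ with the lift $hg$ gives the same subspaces. Therefore
\begin{equation}\label{Hinv}
F_\phi(hbh^{-1},hx)=F_\phi(b,x).
\end{equation}

For the rest of this section, assume $c=1$. For $\eta\in\hat\fn$, let $\partial_{i,\eta}$ be the vector field on $U_N^s$ whose flow replaces $b_i$ by $b_i\exp(t\eta)$. The next lemma identifies the maps $\pi_i$ with derivatives of the morphism $\mathbf x$ of Corollary \ref{graph}.

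\begin{lemma}\label{derivative}
Let $(b,x)$ be transverse and $x=gP$. Let $\xi\in\fg$ have image $\bar\xi$ in $T$. Then
$$\pi_i(\bar\xi)=g^{-1}\,d\mathbf x_b(\partial_{i,\eta}),\qquad\text{where }\ \eta=\bigl(\Ad(b_i^{-1}g)\xi\bigr)_+.$$
\end{lemma}

\begin{proof}
Let $x(t)\in C_w$ be the value of $\mathbf x$ along the flow of $\partial_{i,\eta}$ starting at $b$, and let $v=x'(0)$. Then $g^{-1}v\in S_0$. For $j\neq i$, the curve $b_j^{-1}x(t)$ lies in $C_w\cap C^{u_j}$, so $g^{-1}v\in S_j$ by Lemma \ref{cells}.

The curve $\exp(-t\eta)b_i^{-1}x(t)$ lies in $C_w\cap C^{u_i}$. By the same lemma,
$$v-(\Ad(b_i)\eta)x\in(\Ad(b_i)\fb^-)x.$$
By the choice of $\eta$, we have $\Ad(g)\xi-\Ad(b_i)\eta\in\Ad(b_i)\fb^-$. Hence $g^{-1}v\equiv\bar\xi$ modulo $S_i$. These properties characterize $\pi_i(\bar\xi)$.
\end{proof}

\begin{proposition}\label{constant}
If $c=1$, then $F_\phi$ is constant on the set of transverse pairs.
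\end{proposition}

\begin{proof}
{\em Step 1: local lifts of $\mathbf x$.} Choose a reduced word $w=s_{\alpha_1}\cdots s_{\alpha_\ell}$ and let $Z\to X_w$ be the corresponding Bott--Samelson variety. It is projective, and the map is an isomorphism over $C_w$. It is covered by the $2^\ell$ affine charts
$$(t_1,\dots,t_\ell)\mapsto[g_1(t_1),\dots,g_\ell(t_\ell)],$$
where each $g_k(t)$ is either $\exp(te_{\alpha_k})\dot s_{\alpha_k}$ or $\exp(tf_{\alpha_k})$.

Regard $\mathbf x$ as a rational map from $U_N^s$ to $Z$, and let $\Omega$ be its domain of definition. Since $U_N^s$ is smooth and $Z$ is projective, the complement of $\Omega$ has codimension at least two.

Let $O\subset\Omega$ be the inverse image of one chart. The $t_k$ are regular functions on $O$, and $g=g_1(t_1)\cdots g_\ell(t_\ell)$ lifts $\mathbf x$ to $G$. The Chevalley generators act locally nilpotently on $\fg$. Hence, for each $\xi\in\fg$, the map $\Ad(g)\xi$ is a regular map from $O$ to a finite dimensional subspace of $\fg$. Likewise, $\varpi=g^{-1}dg \bmod\fp$ is a regular one-form on $O$ with values in a finite dimensional subspace $T'\subset T$. At a transverse pair over $O$, Lemma \ref{derivative} reads
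\begin{equation}\label{formula}
\pi_i(\bar\xi)=\varpi(\partial_{i,\eta}),\qquad\eta=\bigl(\Ad(b_i^{-1})\Ad(g)\xi\bigr)_+.
\end{equation}
In particular $S_0=\sum_i\pi_i(T)$ is contained in $T'$.

{\em Step 2: $F_\phi$ is a polynomial in the $\pi_i$.} Let $M=(\wedge^\ell T')^{\otimes n}$. Choose once and for all a linear map
$$\tilde\phi:M\to\bigotimes_i(\wedge^{\ell_i}T)^{\otimes n}$$
which lifts $\phi$ on $M\cap E_n(w)$. No equivariance is required of it. Its image lies in $\bigotimes_i(\wedge^{\ell_i}T'')^{\otimes n}$ for some finite dimensional $T''\subset T$.

At a transverse pair over $O$, the vector $(p_0\tau_w)^{\otimes n}$ belongs to $M\cap E_n(w)$. After reordering tensor factors, $\Pi^{\otimes n}\circ\tilde\phi$ is an endomorphism of $M$ with image in the line spanned by this vector. Lemma \ref{rankone} gives
$$F_\phi=\tr\bigl(\Pi^{\otimes n}\circ\tilde\phi\bigr).$$
The right side is a fixed polynomial in the matrix entries of the maps $\pi_i:T''\to T'$.

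{\em Step 3: conclusion.} Lift a basis of $T''$ to finitely many vectors $\xi\in\fg$. There is an integer $m\geq0$ such that, on $O$, all the $\Ad(g)\xi$ lie in the part $\hat\fg_{\geq-m}$ of height at least $-m$. We take the same $m$ for all the charts. The group $U$ acts on the finite dimensional space $\hat\fg_{\geq-m}/\hat\fn_{>N}$ through an algebraic action of $U_{N+m}$. Also $\partial_{i,\eta}$ depends only on $\eta$ modulo $\hat\fn_{>N}$, and does so linearly. So the right side of \eqref{formula} is a regular map on the whole inverse image of $O$ in $U_{N+m}^s$.

By Step 2, $F_\phi$ is the restriction of a regular function on this inverse image. The functions obtained from different charts agree on a dense set. They glue to a regular function on the inverse image of $\Omega$, whose complement has codimension at least two. This function extends to a polynomial on the affine space $U_{N+m}^s$. It is invariant under conjugation by $H$, by \eqref{Hinv}. All the weights of $H$ on the Lie algebra of $U_{N+m}^s$ are positive roots, so the polynomial is constant.
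\end{proof}

\section{Connecting $\cH_n$ to the Levi subgroup}

Choose $x_P\in\fh$ on which the simple roots of $\fl$ vanish and the other simple roots take the value $1$. We grade all modules by the eigenvalues of $x_P$. Then $\fl$ preserves degrees and $\fu$ raises them.

\begin{lemma}\label{degrees}
Let $v\in W^P$ and $k=n\psi_v(x_P)$. Then $E_n(v)$ lies in degrees $\geq k$ and $Q_n(v)$ lies in degrees $\leq k$. In both modules, the part of degree $k$ is isomorphic to $V_L(n\psi_v)$.
\end{lemma}

\begin{proof}
The element $v$ sends positive roots of $\fl$ to positive roots. So $T_v$ is stable under $\fl\cap\fn$, and $T^v$ is stable under $\fl\cap\fn^-$. Consequently $\fl\cap\fn$ kills $\tau_v$ and $\fl\cap\fn^-$ kills $\nu_v$.

Let $M$ be the part of degree $k$ of $(\wedge^{\ell(v)}T)^{\otimes n}$. It is an integrable $\fl$-module in the category $\cO$. By complete reducibility \cite[Corollary 2.2.7]{K}, it is a direct sum of irreducible highest weight modules. Thus $\tau_v^{\otimes n}$ generates a copy of $V_L(n\psi_v)$ under $\fl$, and this copy generates $E_n(v)$ under $\fu$. This proves the assertions on $E_n(v)$.

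The tensors of degree greater than $k$ form a $\fp$-submodule killed by $\nu_v^{\otimes n}$, so they vanish in $Q_n(v)$. The part of degree $k$ of $Q_n(v)$ is therefore the quotient of $M$ by the largest $\fl$-submodule killed by $\nu_v^{\otimes n}$. This form is nonzero, is supported in the weight $n\psi_v$, and vanishes on $(\fl\cap\fn^-)M$. Hence it is the composite of a surjection $M\to V_L(n\psi_v)$ with the projection to the highest weight line. The quotient in question is thus $V_L(n\psi_v)$.
\end{proof}

\begin{proposition}\label{levi}
If the tuple is Levi-movable, then for all $n\geq1$,
$$\cH_n\simeq\Hom_L\bigl(V_L(n\psi_w),\,V_L(n\psi_{u_1})\otimes\dots\otimes V_L(n\psi_{u_s})\bigr).$$
\end{proposition}

\begin{proof}
Put $k=n\psi_w(x_P)=n\sum_i\psi_{u_i}(x_P)$. By Lemma \ref{degrees}, $E_n(w)$ lies in degrees $\geq k$ and $\bigotimes_iQ_n(u_i)$ lies in degrees $\leq k$. An element of $\cH_n$ preserves degrees, so it is determined by an $\fl$-map between the parts of degree $k$. Conversely, these parts are respectively a quotient and a submodule on which $\fu$ acts trivially. So every $\fl$-map between them arises in this way.
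\end{proof}

\section{Two results on branched covers of flag varieties}

In this section, $Y$ is the full flag variety of a finite dimensional semisimple group $\mathbf G$ with Lie algebra $\fs$. Let $\cX$ be an irreducible projective variety and $\pi:\cX\to Y$ a surjective, generically finite morphism of degree $c$. Let $\cZ$ be the smooth locus of $\cX$ and $\cV\subset\cZ$ the locus where $\pi$ is \'etale. Put $\omega_{\cZ/Y}=\omega_\cZ\otimes\pi^*\omega_Y^{-1}$.

We use Nadel's vanishing theorem \cite[Theorem 9.4.8]{L}: if $D$ is an effective $\mathbb Q$-divisor on a smooth projective variety, and $\Lambda$ is a divisor with $\Lambda-D$ nef and big, then $\cO(K+\Lambda)\otimes\mathcal J(D)$ has no higher cohomology. Here $\mathcal J(D)$ is the multiplier ideal.

\begin{proposition}\label{lower}
We have $h^0(\cZ,\omega_{\cZ/Y})\geq c$. In particular, if $c>1$, then $\cV$ carries a nonconstant regular function.
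\end{proposition}

\begin{proof}
Take a projective resolution $\tilde\cX\to\cX$ which is an isomorphism over $\cZ$, and let $\tilde\pi:\tilde\cX\to Y$ be the induced map. Choose $y_0\in Y$ such that $\tilde\pi$ is finite and \'etale over a neighbourhood of $y_0$.

Let $\Sigma$ be the sum of the Schubert divisors for the Borel subgroup fixing $y_0$. It is very ample and $2\Sigma\sim-K_Y$. Let $\mu:Z\to Y$ be a Bott--Samelson resolution for the longest element of the Weyl group. The reduced divisor $\Sigma_Z=\mu^{-1}(\Sigma)$ has simple normal crossings, and its $\dim Y$ components meet in a point $z_0$ over $y_0$. Moreover $K_Z\sim-\Sigma_Z-\mu^*\Sigma$ by \cite[Proposition 2.2.2]{BrK}. Hence $K_{Z/Y}=\mu^*\Sigma-\Sigma_Z$, as the two sides are exceptional and linearly equivalent.

Let $\Sigma'$ be a general member of $|\Sigma|$ through $y_0$. For a small rational $\varepsilon>0$, put $D=(1-\varepsilon)\Sigma+\frac12\Sigma'$. Then
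$$\mu^*D-K_{Z/Y}=\Sigma_Z-\varepsilon\mu^*\Sigma+\tfrac12\mu^*\Sigma'.$$
Away from $\mu^{-1}(y_0)$, this divisor has simple normal crossing support by Bertini's theorem, and its coefficients are less than $1$. Its multiplicity at $z_0$ exceeds $\dim Y$. It follows that the zero set of $\mathcal J(D)$ is exactly $\{y_0\}$.

Multiplier ideals commute with \'etale pullback. So the $c$ points of $\tilde\pi^{-1}(y_0)$ are isolated points of the zero scheme of $\mathcal J(\tilde\pi^*D)$. The class $-K_Y-D\equiv(\frac12+\varepsilon)\Sigma$ is ample, so its pullback is nef and big. By Nadel's theorem, every section of $\cO(K_{\tilde\cX}-\tilde\pi^*K_Y)$ over this zero scheme extends to $\tilde\cX$. We obtain $c$ independent sections, and we restrict them to $\cZ$. Dividing them by the Jacobian of $\pi$ gives the last assertion.
\end{proof}

Since $\cV\to Y$ is \'etale, vector fields on $Y$ lift to $\cV$. So $\fs$ acts by derivations on $A=\cO(\cV)$, and $\mathcal M=\pi_*\cO_\cV$ is a quasi-coherent $\mathcal D_Y$-module. We use the theorem of Beilinson--Bernstein \cite{BB}: the algebra $\Gamma(\mathcal D_Y)$ is generated by $\fs$, every quasi-coherent $\mathcal D_Y$-module is generated over $\cO_Y$ by its global sections, and $\Gamma$ is an equivalence from these modules to $\Gamma(\mathcal D_Y)$-modules.

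\begin{lemma}\label{simple}
The only nonzero $\fs$-stable ideal of $A$ is $A$.
\end{lemma}

\begin{proof}
Let $I$ be such an ideal. Then $\mathcal I=\cO_Y I$ is a $\mathcal D_Y$-submodule of $\mathcal M$ with $\Gamma(\mathcal I)=I$. It is an ideal, because $\mathcal M=\cO_YA$. The generic stalk of $\mathcal M$ is the field $\C(\cV)$, so $\mathcal I$ contains $1$ generically. Thus $\mathcal I\cap\cO_Y$ is a nonzero submodule of the simple $\mathcal D_Y$-module $\cO_Y$. Hence $1\in\Gamma(\mathcal I)=I$.
\end{proof}

\begin{proposition}\label{adjoint}
Suppose that a reductive subgroup $G\subset\mathbf G$ acts on $\cX$ and that $\pi$ is $G$-equivariant. If $c>1$, there is a nonzero $G$-equivariant morphism $\cV\to\fs$.
\end{proposition}

\begin{proof}
For $v\in\cV$, set
$$\fk_v=\{\xi\in\fs:(\xi f)(v)=0\text{ for all }f\in A\}.$$
This is a Lie subalgebra, because $A$ is $\fs$-stable. It contains the Borel subalgebra fixing $\pi(v)$, so it is parabolic. For each simple root, the set of $v$ for which the type of $\fk_v$ contains that root is closed. Hence there is a homogeneous bundle $\mathcal Q$ of parabolic subalgebras $\fq_y$ on $Y$ such that $\fq_{\pi(v)}\subseteq\fk_v$ for all $v$, with equality for general $v$. We have $\fq_y\neq\fs$, since $A\neq\C$ by Proposition \ref{lower}.

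Consider $J=H^0(\cV,\pi^*\mathcal Q)\subset A\otimes\fs$. Choose $f_1,\dots,f_r\in A$ whose derivatives cut out $\fq_{\pi(v)}$ at one point $v$, and hence at a general point. Then $J$ is the kernel of the $A$-linear map $A\otimes\fs\to A^r$ given by $\xi\mapsto(\xi f_j)_j$. By Cramer's rule, the values of the elements of $J$ span $\fq_{\pi(v)}$ for general $v$.

The trace of the action of $\fq_y$ on $\fs/\fq_y$ defines a nonzero $\mathbf G$-equivariant bundle map $\mathcal Q\to\cO_Y$. It induces a map $t:J\to A$ which is $A$-linear and commutes with $\fs$ and with $G$. By the previous paragraph, $t\neq0$. Lemma \ref{simple} shows that $t$ is surjective. As $G$ is reductive and $J$ is a rational $G$-module, there is $\zeta\in J^G$ with $t(\zeta)=1$. This $\zeta$ is the required morphism.
\end{proof}

\section{The main theorems and their proofs}

\begin{proof}[Proof of Theorem \ref{main}]
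The $n$-th tensor power of the comultiplication $\wedge^\ell T\to\bigotimes_i\wedge^{\ell_i}T$ induces an element $\phi_n\in\cH_n$ with $\sigma_{\phi_n}=\theta^n$. Transverse pairs exist by Lemma \ref{count}, so $\phi_n\neq0$.

Let $\phi\in\cH_n$, and let $\gamma$ be the constant value of $F_\phi$ given by Proposition \ref{constant}. We show that $\phi=\gamma\phi_n$. Set $p_0=1$ and regard $\theta$ and $\sigma_\phi$ as functions on $P^s$. Let $v_\rho\in V(\rho)$ be a highest weight vector and $v_\rho^*$ the dual weight form. Put
$$\delta(p)=\prod_{i=1}^s\langle v_\rho^*,\;\dot u_ip_i^{-1}\dot w^{-1}v_\rho\rangle.$$
By the Birkhoff decomposition, $\delta(p)\neq0$ if and only if for each $i$ we can write $\dot w=b_ib_i^-\dot u_ip_i^{-1}$ with $b_i\in U$ and $b_i^-\in B^-$. This is \eqref{decomp} with $g=\dot w$. If also $\theta(p)\neq0$, then $(b,\dot wP)$ is a transverse pair. Therefore
\begin{equation}\label{product}
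(\sigma_\phi-\gamma\theta^n)\,\theta\,\delta=0\quad\text{on }P^s.
\end{equation}
Any transverse pair can be translated by $U$ so that $x=\dot wP$. Hence $\theta\delta$ is not identically zero.

Any finitely many elements of $P$ lie in a common product $BP_1\cdots P_k$, where the $P_j\subset P$ are minimal parabolic subgroups. After pullback to $(B\times P_1\times\dots\times P_k)^s$, the functions in \eqref{product} come from regular functions on an irreducible finite dimensional variety (see Section 2). Apply this to a product which covers both a given point of $P^s$ and a point where $\theta\delta\neq0$. We get $\sigma_\phi=\gamma\theta^n$ at the given point, and so on all of $P^s$.

The forms $\bigotimes_i(p_i\nu_{u_i})^{\otimes n}$ separate the vectors of $\bigotimes_iQ_n(u_i)$. Thus $\phi$ and $\gamma\phi_n$ agree on $\tau_w^{\otimes n}$, which generates $E_n(w)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{km}]
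The hypothesis says that the tuple is Levi-movable and $c=1$. Combine Theorem \ref{main} with Proposition \ref{levi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $Y=(G/B^-)^s$ and
$$\cX=G\times_P(\overline{S^{u_1}}\times\dots\times\overline{S^{u_s}})\subset G/P\times Y.$$
The fiber of the projection $\pi:\cX\to Y$ over $(g_iB^-)_i$ is $\bigcap_ig_iX^{u_i}$. So $\pi$ is surjective and generically finite of degree $c$. We are in the setting of Section 6, with $G$ embedded diagonally in $\mathbf G=G^s$ and $\cZ=G\times_P\prod_iS^{u_i}$.

By adjunction, $\omega_{\cZ/Y}$ is induced from the $P$-equivariant line bundle $(\det T)^{-1}\otimes(\det N^{u_1}\boxtimes\dots\boxtimes\det N^{u_s})$. Hence
$$\cR_n=H^0(\cZ,\omega_{\cZ/Y}^{\otimes n}).$$
Let $\Theta\in\cR_1^G$ be the Jacobian of $\pi$. Since $\cV$ is the locus where $\Theta\neq0$, we have an increasing union of $G$-modules
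\begin{equation}\label{union}
\cO(\cV)=\bigcup_{n\geq1}\Theta^{-n}\cR_n.
\end{equation}
Proposition \ref{lower} gives $\dim\cR_n\geq\dim\cR_1\geq c$. This proves the first assertion and (c)$\Rightarrow$(a).

For (a)$\Rightarrow$(b) we repeat the argument of \cite{BKR}. If $c=1$, then $\pi$ is an isomorphism over an open subset of $Y$ whose complement has codimension at least two. So $\cO(\cV)=\C$ and $\cR_n=\C\Theta^n$. Clearly (b) implies (c) and (d).

If $c>1$, Proposition \ref{adjoint} gives a nonzero element of $(\cO(\cV)\otimes\fg^s)^G$. Since $\fg$ is self-dual, \eqref{union} shows that $\Hom_G(\fg,\cR_n)\neq0$ for all large $n$. This proves (d)$\Rightarrow$(a).

It remains to compare $\cH_n$ with
$$\cR_n^G=\Hom_P\bigl((\det T)^n,\,A_n(u_1)\otimes\dots\otimes A_n(u_s)\bigr).$$
As $S^u$ is $P$-stable, the action of $\fg$ gives a surjection $T\otimes\cO_{S^u}\to N^u$. At the point $q\dot u^{-1}B^-$, with $q\in P$, its kernel is $qT^u$. These points are dense. So the induced $P$-map $(\wedge^{\ell(u)}T)^{\otimes n}\to A_n(u)$ identifies $Q_n(u)$ with a submodule of $A_n(u)$. Since $E_n(w^o)=(\det T)^n$, we get $\cH_n\subseteq\cR_n^G$.

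Let $U_P$ be the unipotent radical of $P$ and $B_L^-=L\cap B^-$. Pull sections back along the dominant map $U_P\times L/B_L^-=P/B_L^-\to S^u$. By the Borel--Weil theorem, this embeds $A_n(u)$ as an $L$-module in $\C[U_P]\otimes V_L(n\psi_u)$. Apart from the constants, $\C[U_P]$ lies in negative degrees. By Lemma \ref{degrees}, $A_n(u)$ and $Q_n(u)$ therefore have the same top degree $n\psi_u(x_P)$ and the same part in that degree. For a Levi-movable tuple, the degree of $(\det T)^n$ is the top degree of $\bigotimes_iA_n(u_i)$. Hence $\cH_n=\cR_n^G$.
\end{proof}

\begin{example}\label{ex}
(1) Without Levi-movability, the multiplicities for $L$ can be smaller or larger than one. Let $G=\Sp(2m)$ with $m\geq3$ and $G/P=\mathbb P^{2m-1}$. Take $s=2m-1$ copies of the hyperplane class, so that $c=1$. The corresponding module for $[L,L]=\Sp(2m-2)$ is $(\operatorname{Sym}^n\C^{2m-2})^{\otimes s}$. For $n=1$ it has no invariants, since $s$ is odd. For $n=2$ it is a tensor power of the adjoint representation, and products of Killing forms with one bracket give several independent invariants.

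On the other hand, the $P$-orbit of the line $\C\nu_u$ is dense in the space of lines in $T^*$, so $Q_n(u)=\operatorname{Sym}^nT$. Theorem \ref{main} says that $(\det T)^n$ embeds in $(\operatorname{Sym}^nT)^{\otimes s}$, as a $P$-module, in exactly one way up to scalars.

(2) When $c=2$, neither $\dim\cH_2$ nor the order of growth of $\dim\cH_n$ is bounded. Let $G/P$ be the quadric of dimension $6k$, and let $\epsilon^u$ be the $2k$-th power of the hyperplane class. Then $(\epsilon^u)^3=2\epsilon^{w^o}$, and the triple is Levi-movable because $T$ lies in a single degree. By Proposition \ref{levi} and the Borel--Weil theorem, $\dim\cH_n$ is the dimension of the space of $\SO(6k)$-invariants of Pl\"ucker degree $(n,n,n)$ of three isotropic $2k$-planes in $\C^{6k}$.

Choose bases of the three planes and let $M_{ij}$ be the blocks of their Gram matrix. The coefficients of
$$D(t)=\det\begin{pmatrix}0&M_{12}&tM_{13}\\ M_{21}&0&M_{23}\\ t^{-1}M_{31}&M_{32}&0\end{pmatrix}$$
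are invariants of degree $(2,2,2)$. Every nonsingular symmetric matrix with zero diagonal blocks is such a Gram matrix. Take $M_{12}=M_{23}=I$, and take $M_{13}$ block diagonal with general blocks $\left(\begin{smallmatrix}0&y_j\\ z_j&0\end{smallmatrix}\right)$. Then
$$D(t)=\det(tM_{13}+t^{-1}M_{31})=\pm\prod_{j=1}^k\bigl(y_jz_j(t^2+t^{-2})+y_j^2+z_j^2\bigr),$$
which is a general polynomial of degree $k$ in $t^2+t^{-2}$. So $k+1$ of the coefficients are algebraically independent, and
$$\dim\cH_{2n}\geq\binom{n+k}{k}.$$
\end{example}

\begin{remark}\label{last}
(1) In \cite{BKR} the classes are written $[X_{w_i}]$, and the weights are $\chi_w=\rho-2\rho^L+w^{-1}\rho$. Let $w_0$ and $w_0^P$ be the longest elements of $W$ and $W_P$. Then $[X_{w_i}]=\epsilon^{u_i}$ for $u_i=w_0w_iw_0^P$, and $\psi_{u_i}=-w_0^P\chi_{w_i}$. Hence $V_L(n\psi_{u_i})=V_L(n\chi_{w_i})^*$, while $\psi_{w^o}=-\chi_1$ is a character of $L$. So Theorem \ref{old} is the dual form of \cite[Theorem 8.2]{BKR}. The center of a reductive group plays no role in it.

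(2) In Theorem \ref{converse} one cannot replace $\cR_n$ by $\cR_n^G$. Indeed, \cite[Example 8.3(1)]{BKR} is a Levi-movable triple for $\Sp(6)$ with $c=2$ and $\dim\cH_n=1$ for all $n$. We do not decide here whether invariants alone characterize $c=1$ for arbitrary tuples in simply-laced types. Nor do we prove a converse when $G$ is of infinite type.
\end{remark}

\end{document}
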